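\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ur}{ur}

\title{Unitary reflections and bridge number under ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bridge number cannot drop along a ribbon concordance starting at a twisted link, a Montesinos link, or an arborescent link of a bipartite tree with non-zero even weights. More generally, a Coxeter quotient with planar graph bounds the meridional rank of every link lying above the given one in the ribbon order. We also show that a ribbon predecessor of an $n$-bridge knot has at most $n-1$ prime summands. The proofs use a lower bound on meridional rank defined by cocycles of unitary reflection representations. The representations needed for Coxeter quotients come from the cut polytope of the Coxeter graph.
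\end{abstract}
\maketitle

\section{Introduction}

Write $\beta(L)$ for the bridge number of a link $L\subset S^3$, and $\mu(L)$ for its meridional rank, the least size of a set of meridians generating $\pi(L)=\pi_1(S^3\setminus L)$. One always has $\mu(L)\leq\beta(L)$, and Cappell and Shaneson asked whether the two agree \cite[Problem 1.11]{Kirby}. Baader, Blair and Kjuchukova \cite{BBK}, building on Brunner \cite{Brunner}, established equality for two large families of links by mapping $\pi(L)$ onto a Coxeter group of rank $\beta(L)$.

A Coxeter quotient bounds the bridge number of the link at hand, and of any link whose group maps onto $\pi(L)$ preserving meridians. We show that the bound often survives a four-dimensional operation which comes with no such map. A \emph{ribbon concordance} from $L_0$ to $L_1$ is a smooth concordance in $S^3\times[0,1]$, with $L_i$ at height $i$, on which the height function is Morse and has no local maxima. When one exists we write $L_0\leq L_1$. Since the work of Gordon \cite{Gordon}, many measures of complexity have been found to be monotone for this relation. To our knowledge, the following is open:
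\begin{equation}\label{question}
\text{does } L_0\leq L_1 \text{ imply } \beta(L_0)\leq\beta(L_1)\,?
\end{equation}

We use the conventions of \cite{BBK} for Coxeter groups. Let $\Gamma$ be a finite simple graph whose edges $ij$ carry integer weights $m_{ij}\geq2$. The group $C(\Gamma)$ has one generator $s_i$ for each vertex, with relations $s_i^2=1$ for all vertices and $(s_is_j)^{m_{ij}}=1$ for all edges. Thus non-adjacent vertices impose no relation. The \emph{rank} is the number of vertices. A \emph{Coxeter quotient} of $L$ is a surjection $\pi(L)\to C(\Gamma)$ taking every meridian to a conjugate of some $s_i$. A graph is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbours.

\begin{theorem}\label{main}
Let $L_0$ have a Coxeter quotient $C(\Gamma)$ of rank $n$. Assume that $\Gamma$ has no $K_5$ minor, or that $\Gamma$ is $2$-degenerate, or that $C(\Gamma)$ is finite. Then every link $L_1\geq L_0$ satisfies
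$$\beta(L_1)\geq\mu(L_1)\geq n.$$
\end{theorem}

The first hypothesis holds for all planar graphs, in particular whenever $n\leq4$. Coxeter quotients read off from the regions of a diagram have planar graphs, which makes the theorem widely applicable. It answers \eqref{question} for both families treated in \cite{BBK}, whose definitions are recalled in Section~\ref{links}.

\begin{theorem}\label{families}
Let $L_0$ be a twisted link, a Montesinos link, or an arborescent link associated with a bipartite tree with non-zero even weights. If $L_0\leq L_1$, then
$$\beta(L_1)\geq\mu(L_1)\geq\beta(L_0).$$
\end{theorem}

Our last result needs no hypothesis on diagrams or quotients.

\begin{theorem}\label{sums}
Let $K_1,\dots,K_k$ be non-trivial knots. Suppose that $K\geq K_1\#\cdots\#K_k$, as is the case when $K$ is any band sum of $K_1,\dots,K_k$. Then
$$\beta(K)\geq\mu(K)\geq k+1.$$
If every $K_i$ belongs to one of the families in Theorem~\ref{families}, then
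$$\beta(K)\geq\mu(K)\geq\beta(K_1)+\cdots+\beta(K_k)-(k-1).$$
\end{theorem}

Both bounds are attained by connected sums, the first when the summands are two-bridge knots. The second is one half of Schubert's formula \cite{Schubert}, here valid for arbitrarily tangled bands.

All three theorems come from one invariant, the \emph{unitary rank} $\ur(L)$ of Section~\ref{lower}. It satisfies $\ur(L)\leq\mu(L)$, and it is monotone under ribbon concordance (Proposition~\ref{monotone}). The main task is then to show that it is large. The usual reflection representation of a Coxeter group is of no help here: it generally has non-compact image, and the theorem that extends representations over a ribbon concordance requires a compact target. We use instead a unitary representation, possibly far from faithful and of small dimension, and recover the full rank from its cocycles. Finding it amounts to a positive semidefinite completion problem on $\Gamma$, which we solve with the description of the cut polytope due to Barahona and Mahjoub \cite{BM}.

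The closest earlier work is the following. Juh\'asz, Miller and Zemke \cite{JMZ} bound the bridge number by a torsion order in knot Floer homology, and obtain \eqref{question} when $L_0$ is a torus knot. This torsion order equals one for non-trivial alternating knots, and for a connected sum it is the maximum over the summands, so it does not yield Theorems~\ref{families} and~\ref{sums}. Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} extend representations into compact groups over ribbon cobordisms, using \cite{GR}, and compare the dimensions of cocycle spaces. The proof of Proposition~\ref{monotone} adapts their argument. Representations sending meridians to complex reflections were used to bound $\mu$ by Cornwell \cite{Cornwell}. Counting cocycles to bound numbers of generators goes back at least to Scott \cite{Scott}, and Gao, Gu, Li and Wang \cite{GGLW} recently applied such a count to the meridional rank of a Whitehead double. For other restrictions on ribbon predecessors, see \cite{AR,HP}.

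These results fall short of the two general problems. We prove neither the Cappell--Shaneson equality nor \eqref{question} for all links. Section~\ref{coxeter} ends with an example showing that our method does not apply to every Coxeter group.

\section{Lower bounds from unitary reflections}\label{lower}

It is convenient to treat link groups, concordance groups and Coxeter groups together. A \emph{marked group} is a group $G$ with a subset $M$ closed under conjugation and inversion, such that $G$ is generated by finitely many elements of $M$. The group of a link or of a concordance is marked by its meridians, and $C(\Gamma)$ by the conjugates of the $s_i$.

Let $V$ be a finite-dimensional Hermitian vector space. A unit vector $v\in V$ defines the \emph{reflection}
$$\sigma_v(w)=w-2\langle w,v\rangle v.$$
Its \emph{root line} is $\mathbb{C}v$, the image of $\sigma_v-1$. A \emph{reflection representation} of $(G,M)$ is a homomorphism $\rho\colon G\to U(V)$ sending each element of $M$ to a reflection. One always exists for the groups above: take $V=\mathbb{C}$ and send all of $M$ to $-1$.

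A \emph{cocycle} for $\rho$ is a map $a\colon G\to V$ with $a(gh)=a(g)+\rho(g)a(h)$. Equivalently, the formula
$$g\cdot w=\rho(g)w+a(g)$$
defines an affine action of $G$ on $V$. We call $a$ \emph{admissible} if $a(x)$ lies in the root line of $\rho(x)$ for every $x\in M$. This says exactly that each $x\in M$ has a fixed point in the affine action. Having a fixed point is preserved by conjugation and inversion, so it is enough to test one element of each conjugacy class in $M$, up to inverses. The admissible cocycles form a complex vector space $A(\rho)$.

\begin{definition}
The \emph{unitary rank} $\ur(G)$ of a marked group is the supremum of $\dim A(\rho)$ over all its reflection representations $\rho$. For a link we put $\ur(L)=\ur(\pi(L))$.
\end{definition}

\begin{proposition}\label{basic}
Let $(G,M)$ and $(G',M')$ be marked groups.
\begin{enumerate}
\item If $k$ elements of $M$ generate $G$, then $\ur(G)\leq k$. In particular
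$$\ur(L)\leq\mu(L)\leq\beta(L).$$
\item If there is a surjection $G\to G'$ taking $M$ into $M'$, then $\ur(G)\geq\ur(G')$.
\end{enumerate}
\end{proposition}

\begin{proof}
A cocycle is determined by its values on a generating set, and an admissible cocycle has its value at each element of $M$ confined to a line. This gives (1). For (2), a reflection representation of $G'$ and its admissible cocycles pull back to $G$. Pulling back cocycles is injective because the homomorphism is onto.
\end{proof}

Every coboundary $g\mapsto\rho(g)w-w$ is admissible. Hence
\begin{equation}\label{coboundary}
\dim A(\rho)\geq\dim V\quad\text{if $\rho$ fixes no non-zero vector.}
\end{equation}
This is the familiar bound on $\mu$ by the dimension of an irreducible reflection representation. The space $A(\rho)$ can be much larger than $V$, and we will need this extra room.

\section{Unitary rank and ribbon concordance}

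We use the following theorem of Gerstenhaber and Rothaus \cite{GR}. Let $F_k$ be the free group on $y_1,\dots,y_k$, and let $r_1,\dots,r_k\in U(d)*F_k$. Suppose that the $k\times k$ matrix recording the exponent sum of $y_j$ in $r_i$ has non-zero determinant. Then the equations $r_1=\dots=r_k=1$ have a solution $(y_1,\dots,y_k)\in U(d)^k$.

\begin{lemma}\label{extension}
Let $(G,M)$ be a marked group and let
$$G'=(G*F_k)/\langle\!\langle r_1,\dots,r_k\rangle\!\rangle,$$
where the matrix of exponent sums of the $y_j$ in the $r_i$ has non-zero determinant. Suppose $G'$ is marked by the conjugates of the images of elements of $M$. Then $\ur(G')\geq\ur(G)$.
\end{lemma}

\begin{proof}
Let $\rho\colon G\to U(V)$ be a reflection representation, and put $d=\dim V$. Apply $\rho$ to the letters of the $r_i$ that lie in $G$, and solve the resulting equations in $U(V)$. This produces a homomorphism $\rho'\colon G'\to U(V)$ whose pullback to $G$ is $\rho$. Every marked element of $G'$ is conjugate to the image of one in $G$, so $\rho'$ is a reflection representation.

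View $V$ as a representation of $G*F_k$. A cocycle on this free product consists of a cocycle on $G$ together with arbitrary values at $y_1,\dots,y_k$. Those whose restriction to $G$ is admissible therefore form the space $A(\rho)\oplus V^k$. Since each $r_i$ acts trivially on $V$, such a cocycle $a$ descends to $G'$ if and only if
$$a(r_1)=\dots=a(r_k)=0.$$
These are $kd$ linear conditions. A cocycle that descends is admissible for $G'$, because admissibility can be tested on the images of $M$. Thus
\[\dim A(\rho')\geq\dim A(\rho)+kd-kd=\dim A(\rho).\qedhere\]
\end{proof}

\begin{proposition}\label{monotone}
If $L_0\leq L_1$, then $\ur(L_0)\leq\ur(L_1)$.
\end{proposition}

\begin{proof}
Let $C$ be a ribbon concordance, let $E$ be its exterior, and let $E_0,E_1\subset\partial E$ be the exteriors of the two links. We recall the standard handle decompositions, as in \cite[Section 3]{Gordon}. Suppose $C$ has $k$ local minima. It has Euler characteristic zero and no local maxima, so it has $k$ saddles. Then $E$ is built from $E_0\times[0,1]$ with $k$ handles of index one and $k$ handles of index two. Consequently
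$$\pi_1(E)=(\pi(L_0)*F_k)/\langle\!\langle r_1,\dots,r_k\rangle\!\rangle.$$
The matrix of exponent sums is the boundary map $C_2(E,E_0)\to C_1(E,E_0)$. It is invertible over $\mathbb{Z}$, since $H_*(E,E_0)=0$ for any concordance.

Read from the top, the decomposition builds $E$ from $E_1\times[0,1]$ with handles of index two and three. So $\pi(L_1)\to\pi_1(E)$ is onto, and it takes meridians of $L_1$ to meridians of $C$. In particular finitely many meridians generate $\pi_1(E)$. Every component of $C$ meets $L_0$, so every meridian of $C$ is conjugate to the image of a meridian of $L_0$.

Lemma~\ref{extension} and Proposition~\ref{basic}(2) now give
\[\ur(L_0)\leq\ur(\pi_1(E))\leq\ur(L_1).\qedhere\]
\end{proof}

The proof only uses that $E$ is built from $E_0\times[0,1]$ with handles of index one and two. All our theorems therefore hold for every concordance with this property.

\section{Unitary rank of Coxeter groups}\label{coxeter}

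Throughout this section, $\Gamma$ is a weighted graph with vertices $1,\dots,n$.

\begin{definition}
A \emph{realization} of $\Gamma$ is a family of unit vectors $v_1,\dots,v_n$ in a Euclidean space such that, for every edge $ij$,
$$|\langle v_i,v_j\rangle|=\cos\frac{k_{ij}\pi}{m_{ij}}\quad\text{for some integer $k_{ij}$ with } 1\leq k_{ij}\leq m_{ij}/2.$$
\end{definition}

Nothing is required of non-adjacent vertices, and the $v_i$ need not be linearly independent. The next lemma shows that a realization nevertheless detects the whole rank.

\begin{lemma}\label{fullrank}
If $\Gamma$ has a realization, then $\ur(C(\Gamma))=n$.
\end{lemma}

\begin{proof}
Let $V$ be the complexification of the Euclidean space. For an edge $ij$, the vectors $v_i$ and $v_j$ are linearly independent, as $|\langle v_i,v_j\rangle|<1$. The product $\sigma_{v_i}\sigma_{v_j}$ rotates their real span through the angle $\pm2k_{ij}\pi/m_{ij}$ and fixes its orthogonal complement. So its order divides $m_{ij}$, and $s_i\mapsto\sigma_{v_i}$ defines a reflection representation $\rho$ of $C(\Gamma)$.

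Choose any $(z_1,\dots,z_n)\in\mathbb{C}^n$, and define affine maps
$$\tau_i(w)=\sigma_{v_i}(w)+2z_iv_i.$$
Each $\tau_i$ is an involution, with fixed hyperplane $\{w:\langle w,v_i\rangle=z_i\}$. For an edge $ij$, the two hyperplanes have a common point, by linear independence. Translating this point to the origin conjugates the pair $(\tau_i,\tau_j)$ to the pair $(\sigma_{v_i},\sigma_{v_j})$. Hence $(\tau_i\tau_j)^{m_{ij}}=1$.

The $\tau_i$ thus define an affine action of $C(\Gamma)$, that is, an admissible cocycle with $a(s_i)=2z_iv_i$. It follows that $\dim A(\rho)\geq n$. The opposite inequality $\ur(C(\Gamma))\leq n$ is Proposition~\ref{basic}(1).
\end{proof}

To construct realizations we make the required inner products as small as possible. Take $k_{ij}=\lfloor m_{ij}/2\rfloor$ and set
$$c_{ij}=\cos\frac{k_{ij}\pi}{m_{ij}}=
\begin{cases}
0&\text{if $m_{ij}$ is even,}\\
\sin\dfrac{\pi}{2m_{ij}}&\text{if $m_{ij}$ is odd.}
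\end{cases}$$
Odd weights are at least three, so
\begin{equation}\label{half}
0\leq c_{ij}\leq\tfrac12.
\end{equation}
This is the only property of the weights used in the next two lemmas.

A function $\varepsilon\colon\{1,\dots,n\}\to\{\pm1\}$ determines a \emph{cut vector}, indexed by the edges, with coordinates $(1-\varepsilon_i\varepsilon_j)/2$. The \emph{cut polytope} of $\Gamma$ is the convex hull of these vectors. Barahona and Mahjoub \cite{BM}, following work of Seymour \cite{Seymour}, proved that if $\Gamma$ has no $K_5$ minor, then its cut polytope consists of all $x$ satisfying $0\leq x_e\leq1$ for every edge $e$, and
\begin{equation}\label{cycle}
\sum_{e\in F}x_e-\sum_{e\in Z\setminus F}x_e\leq|F|-1
\end{equation}
for every cycle $Z$ and every set $F$ consisting of an odd number of its edges. The passage below from cuts to Gram matrices is standard in combinatorial optimization; see \cite{DL}.

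\begin{lemma}\label{planar}
If $\Gamma$ has no $K_5$ minor, then it has a realization.
\end{lemma}

\begin{proof}
Put $x_{ij}=(1-c_{ij})/2$. By \eqref{half}, all $x_{ij}$ lie in $[\frac14,\frac12]$. We verify \eqref{cycle}. If $|F|\geq3$, its left side is at most $|F|/2\leq|F|-1$. If $|F|=1$, then $Z\setminus F$ has at least two edges, because $\Gamma$ is simple, and the left side is at most $\frac12-2\cdot\frac14=0$.

Hence $x$ is a convex combination of cut vectors. Regard the coefficients as a probability measure on the finite set of functions $\varepsilon$, and let $v_i$ be the random variable $\varepsilon\mapsto\varepsilon_i$. These are unit vectors in the real $L^2$ space of the measure. For every edge,
\[\langle v_i,v_j\rangle=\mathbb{E}(\varepsilon_i\varepsilon_j)=1-2x_{ij}=c_{ij}.\qedhere\]
\end{proof}

\begin{lemma}\label{degenerate}
If $\Gamma$ is $2$-degenerate, then it has a realization.
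\end{lemma}

\begin{proof}
Order the vertices so that each has at most two earlier neighbours. We choose the vectors one at a time, with $|\langle v_i,v_j\rangle|=c_{ij}$ on edges, while maintaining the inequality
\begin{equation}\label{apart}
|\langle v_i,v_j\rangle|\leq1/\sqrt2\quad\text{for all }i\neq j.
\end{equation}
Suppose that $v_1,\dots,v_{l-1}$ have been chosen. We first find a vector $p$ in their span, with $|p|^2\leq\frac12$ and $|\langle p,v_i\rangle|=c_{il}$ for each earlier neighbour $i$ of $l$.

If there is no such neighbour, take $p=0$. If there is one, say $i$, take $p=c_{il}v_i$. If there are two, say $i$ and $j$, change the sign of $v_j$ if necessary so that $t=\langle v_i,v_j\rangle\geq0$. By \eqref{apart}, $t^2\leq\frac12$. Let $p$ be the vector in the plane of $v_i$ and $v_j$ whose inner products with them are $b=c_{il}$ and $c=c_{jl}$. Then
$$|p|^2=\frac{b^2+c^2-2tbc}{1-t^2}.$$
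This is a convex function of $(b,c)\in[0,\frac12]^2$. Its values at the corners of the square are
$$0,\qquad\frac{1}{4(1-t^2)},\qquad\frac{1}{2(1+t)},$$
and none exceeds $\frac12$. So $|p|^2\leq\frac12$ in every case.

Now enlarge the space by a unit vector $e$ orthogonal to all previous ones, and put $v_l=p+\sqrt{1-|p|^2}\,e$. This unit vector has the required inner products with its earlier neighbours. For every $i<l$ we have $|\langle v_l,v_i\rangle|=|\langle p,v_i\rangle|\leq|p|$, so \eqref{apart} persists.
\end{proof}

\begin{proposition}\label{coxeterrank}
Under the hypotheses of Theorem~\ref{main}, $\ur(L_0)\geq n$.
\end{proposition}

\begin{proof}
If $C(\Gamma)$ is finite, the unit simple roots of its geometric representation are a realization, with all $k_{ij}=1$ \cite[Section 6.4]{Humphreys}. In the other two cases, Lemmas~\ref{planar} and~\ref{degenerate} supply one. By Lemma~\ref{fullrank}, $\ur(C(\Gamma))=n$. Now apply Proposition~\ref{basic}(2) to the Coxeter quotient.
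\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{basic}, \ref{monotone} and~\ref{coxeterrank} give
\[\beta(L_1)\geq\mu(L_1)\geq\ur(L_1)\geq\ur(L_0)\geq n.\qedhere\]
\end{proof}

The equality $\ur(C(\Gamma))=n$ fails for some graphs. Let $\Gamma$ be the complete graph on six vertices, with weight three on the edges at vertex $6$ and weight two on all others. Suppose that a reflection representation $s_i\mapsto\sigma_{v_i}$ has a six-dimensional space of admissible cocycles. Then the value of such a cocycle at each $s_i$ can be prescribed freely in $\mathbb{C}v_i$. No two root lines coincide, since otherwise we could make some $s_is_j$ act as a non-trivial translation, which has infinite order. The relations now force $v_1,\dots,v_5$ to be orthonormal, with $|\langle v_i,v_6\rangle|=\frac12$ for $i\leq5$. This contradicts Bessel's inequality, as $\frac54>1$. We do not know whether the conclusion of Theorem~\ref{main} holds for links with this quotient.

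\section{Monotonicity for twisted and arborescent links}\label{links}

We recall the three families and their Coxeter quotients.

A checkerboard surface of a reduced diagram can be viewed as a union of disks and twisted bands. It is thereby encoded by a plane graph, each edge being weighted by the number of half-twists in its band. A link is \emph{twisted} if it has such a surface in which every band has at least two half-twists and the dual graph $\Gamma^*$ is simple. Brunner's construction \cite{Brunner} gives a Coxeter quotient $C(\Gamma^*)$, where the weights are taken in absolute value. By \cite[Theorem 1]{BBK}, the bridge number equals the number of vertices of $\Gamma^*$.

A \emph{Montesinos link} of length $r\geq3$ is a cyclic sum of $r$ rational tangles with denominators $\alpha_1,\dots,\alpha_r\geq2$. It has a Coxeter quotient whose graph is an $r$-cycle with weights $\alpha_1,\dots,\alpha_r$, and its bridge number is $r$ \cite{BZ}; see also \cite[Section 5]{BBK}. Shorter sums give two-bridge or trivial links.

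An \emph{arborescent link} bounds a plumbing of twisted annuli along a weighted plane tree. Following \cite{BBK}, call the tree \emph{bipartite} if any two vertices of valency at least three are at even distance. If moreover all weights are even and non-zero, then \cite[Theorem 2 and Section 5]{BBK} provides a Coxeter quotient whose rank equals both the bridge number and the number of leaves. This quotient is constructed by induction on the number of leaves, starting with a dihedral group. Each step introduces one generator, which has Coxeter relations with two earlier generators. No new edge between earlier generators is created, although an existing one may be removed or given a new weight. The resulting graph is therefore $2$-degenerate.

\begin{proposition}\label{sharp}
Every link $L$ in these three families satisfies $\ur(L)=\beta(L)$.
\end{proposition}

\begin{proof}
In each case $L$ has a Coxeter quotient of rank $\beta(L)$. Its graph is planar for twisted and Montesinos links, and $2$-degenerate for the arborescent links. In the degenerate cases of two-bridge and trivial links, the graph has at most two vertices. Propositions~\ref{coxeterrank} and~\ref{basic} give $\beta(L)\leq\ur(L)\leq\beta(L)$.
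\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
By Propositions~\ref{basic}, \ref{monotone} and~\ref{sharp},
\[\beta(L_1)\geq\mu(L_1)\geq\ur(L_1)\geq\ur(L_0)=\beta(L_0).\qedhere\]
\end{proof}

If $\beta(L_1)=\beta(L_0)$, all these inequalities are equalities. In that case the Cappell--Shaneson equality holds for $L_1$ as well.

\section{Monotonicity for sums of knots}

\begin{lemma}\label{additive}
Any two knots satisfy $\ur(K'\#K'')\geq\ur(K')+\ur(K'')-1$.
\end{lemma}

\begin{proof}
The group of $K'\#K''$ is the amalgam of $\pi(K')$ and $\pi(K'')$ over the cyclic group generated by a common meridian $x$. Choose reflection representations $\rho'$ and $\rho''$ attaining the two unitary ranks. Adding a trivial summand to a reflection representation gives another one, and does not decrease the dimension of the space of admissible cocycles. So we may assume that $\rho'$ and $\rho''$ act on the same space $V$.

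All reflections are conjugate in $U(V)$, so we may further assume that $\rho'(x)=\rho''(x)$. The two representations then combine to a representation $\rho$ of the amalgam. It is a reflection representation, because every meridian of the sum is conjugate to $x^{\pm1}$.

A pair $(a',a'')\in A(\rho')\oplus A(\rho'')$ combines to an admissible cocycle for $\rho$ precisely when $a'(x)=a''(x)$. Both vectors lie in the root line of $\rho(x)$, so this is a single linear condition.
\end{proof}

\begin{lemma}\label{two}
Every non-trivial knot $K$ satisfies $\ur(K)\geq2$.
\end{lemma}

\begin{proof}
Kronheimer and Mrowka \cite[Corollary 7.17]{KM} proved that $\pi(K)$ has an irreducible representation in $SU(2)$ under which the meridians have eigenvalues $i$ and $-i$. Tensor it with the character taking the positively oriented meridians to $i$. The result is an irreducible representation in $U(2)$ under which every meridian has eigenvalues $-1$ and $1$, and so is a reflection. The claim follows from \eqref{coboundary}.
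\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
A band sum of $K_1,\dots,K_k$ is a knot obtained from their split union by surgery along $k-1$ disjoint bands. Miyazaki \cite{Miyazaki} showed that every band sum $K$ satisfies $K\geq K_1\#\cdots\#K_k$, with orientations induced by that of $K$.

For any knot $K\geq K_1\#\cdots\#K_k$, Propositions~\ref{basic} and~\ref{monotone} and Lemma~\ref{additive} give
$$\beta(K)\geq\mu(K)\geq\ur(K_1\#\cdots\#K_k)\geq1+\sum_{j=1}^k\bigl(\ur(K_j)-1\bigr).$$
By Lemma~\ref{two}, each term of the sum is at least one, which proves the first inequality. Under the additional hypothesis, Proposition~\ref{sharp} gives $\ur(K_j)=\beta(K_j)$ for all $j$, which proves the second.
\end{proof}

\end{document}
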